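\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Ha}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Cut}{\mathcal C}
\newcommand{\g}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\pae}{\partial^{\rm e}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gaussian symmetrization in every codimension]{Equality cases and stability for\\ Gaussian symmetrization in every codimension}
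\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the equality cases in Ehrhard's symmetrization inequality for Gaussian perimeter, in every dimension and codimension, finite or infinite. Rigidity is shown to be equivalent to the indecomposability of one explicit set. Under a Cheeger-type condition we also prove a dimension-free stability estimate, whose exponent is optimal in every codimension larger than one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Ehrhard's symmetrization \cite{Ehr} replaces the $k$-dimensional sections of a set by parallel half-spaces of the same Gaussian measure, and it does not increase Gaussian perimeter. One speaks of \emph{rigidity} when the only sets whose perimeter is preserved are the rotated copies of the symmetric set. For $k=1$ and in finite dimension, Cagnetti, Colombo, De Philippis and Maggi \cite{CCDM} found a necessary and sufficient condition for rigidity.

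This paper strengthens their theorem in three ways. We characterize rigidity for every $k$, and in Wiener space as well as in $\R^n$. We describe all the equality cases, whether or not rigidity holds. Finally, we estimate the distance of a set from the equality cases by the perimeter it loses under symmetrization. The first two results assume only that the perimeter is finite.

Sections \ref{s:setting} and \ref{s:known} contain the setting and the earlier results, and our theorems are stated in sections \ref{s:main} and \ref{s:quant}. After the preliminaries of section \ref{s:prelim}, equality cases are treated in section \ref{s:equality} and stability in section \ref{s:stability}.

\subsection{Ehrhard's symmetrization in codimension $k$}\label{s:setting}
For $d\in\{1,2,\dots,\infty\}$, let $\g=\g_d$ be the standard Gaussian product measure on $\R^d$. The case $d=\infty$ is the usual model of Wiener space. All sets and functions are Borel, and sets that differ by a $\g$-null set are identified. The total variation of a bounded function $u$ on $\R^d$ is
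\[
V(u)=\sup\Big\{\int u\sum_{j=1}^n(\partial_j\psi_j-x_j\psi_j)\,d\g\ :\ \sum_{j=1}^n\psi_j^2\le1\Big\},
\]
where $n\le d$ is finite and the $\psi_j$ are $C^1_b$ functions of finitely many variables. The Gaussian perimeter of a set is $P(E)=V(1_E)$. (The perimeter $P_\g$ of \cite{CCDM} is $\sqrt{2\pi}\,P$.) We write
\[
\vphi(t)=\frac{e^{-t^2/2}}{\sqrt{2\pi}},\qquad \Phi(t)=\int_t^\infty\vphi,\qquad\Psi=\Phi^{-1}:[0,1]\to[-\infty,\infty],\qquad I=\vphi\circ\Psi.
\]

Fix $m,k\in\{1,2,\dots,\infty\}$, and let $Z=\R^m$ and $Y=\R^k$. Let $\Sp$ be the set of $\om\in Y$ with $\sum\om_j^2=1$. For $\om\in\Sp$ the series $y\cdot\om$ converges for a.e.\ $y\in Y$, and the half-space $H(\om,t)=\{y\cdot\om>t\}$ has measure $\Phi(t)$ and perimeter $\vphi(t)$. Given $v:Z\to[0,1]$, a set $E\subset Z\times Y$ is \emph{$v$-distributed} if its sections $E_z=\{y:(z,y)\in E\}$ satisfy $\g(E_z)=v(z)$ for a.e.\ $z$. Throughout the paper,
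\[
f=\Psi(v),\qquad w=\min\{v,1-v\},\qquad G=\{0<v<1\}.
\]
Every map $\om:G\to\Sp$ defines a $v$-distributed set
\[
F[v,\om]=\{(z,y):y\cdot\om(z)>f(z)\},
\]
whose sections over $\{v=0\}$ and $\{v=1\}$ are understood to be $\emptyset$ and $Y$. The Ehrhard symmetral of a $v$-distributed set $E$ is $F[v]=F[v,e_1]$, and Ehrhard's inequality reads
\begin{equation}\label{ehrhard}
P(E)\ge P(F[v]).
\end{equation}
A proof in the present generality is recalled in Proposition \ref{p:ehrhard}. When $P(F[v])<\infty$, we let $\M(v)$ be the family of $v$-distributed sets with equality in \eqref{ehrhard}. It contains $F[v,\om]$ for each \emph{constant} $\om$, and we say that \emph{rigidity holds} if it contains nothing else.

\subsection{The rigidity problem}\label{s:known}
Let $m<\infty$. We denote by $A^{(1)}$ the set of points of density one of $A\subset\R^m$, by $\pae A$ its essential boundary, and by $v^\wedge$, $v^\vee$ the approximate lower and upper limits of $v$. Following \cite{CCDM}, a set $K$ \emph{essentially disconnects} $G$ if there is $A\subset G$ such that $A$ and $G\setminus A$ have positive measure and
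\begin{equation}\label{essdisc}
\Ha^{m-1}\Big(\big(G^{(1)}\cap\pae A\cap\pae(G\setminus A)\big)\setminus K\Big)=0.
\end{equation}

\begin{theoremletter}[\cite{CCDM}]\label{t:A}
Let $k=1$, $m<\infty$ and $P(F[v])<\infty$. Rigidity holds if and only if $G$ is not essentially disconnected by $\{v^\wedge=0\}\cup\{v^\vee=1\}$.
\end{theoremletter}

The proof starts from the fact, due to Cianchi, Fusco, Maggi and Pratelli \cite{CFMP}, that the sections of an equality case are half-lines. It then studies the interface between the regions where these point up and down. For $k\ge2$ there need be no interface, since the direction $\om(z)$ could turn continuously, for instance on the set carrying the Cantor part of $Dv$. For $m=\infty$ the condition in Theorem \ref{t:A} has no meaning as it stands.

Related rigidity problems have been studied for Steiner's symmetrization \cite{CCDM2,Per}, for spherical and Schwarz symmetrization \cite{CPS,Dom}, and for a double-arc rearrangement in Gauss space \cite{BCJ}. For Steiner's symmetrization in higher codimension, Barchiesi, Cagnetti and Fusco \cite{BCF} give sufficient conditions for rigidity, and stability estimates for convex sets. Ehrhard's symmetrization in Wiener space is used by Goldman and Novaga \cite{GN}. We know of no earlier characterization of rigidity in \eqref{ehrhard} when $k\ge2$ or $m=\infty$.

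\subsection{Characterization of the equality cases}\label{s:main}
A set $T$ of finite perimeter is \emph{indecomposable} if it has no partition into two sets $T'$, $T''$ of positive measure with $P(T)=P(T')+P(T'')$. The set that governs our problem is
\[
T[v]=\{(z,t)\in Z\times\R:t>|f(z)|\},
\]
that is, the symmetric set in codimension one whose distribution is $w$.

\begin{theorem}\label{t:class}
Let $1\le m,k\le\infty$ and $P(F[v])<\infty$. There is an at most countable partition $\{G_i\}$ of $G$ into sets of positive measure, independent of $k$, such that
\[
\M(v)=\big\{F[v,\om]:\ \om:G\to\Sp\text{ is constant on each }G_i\big\}.
\]
The sets $T[v]\cap(G_i\times\R)$ are indecomposable, and their perimeters add up to $P(T[v])<\infty$.
\end{theorem}

Thus $\M(v)$ is a product of spheres, with one factor for each component of $T[v]$.

\begin{theorem}\label{t:rigid}
Let $1\le m,k\le\infty$ and $P(F[v])<\infty$. The following are equivalent:
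\begin{enumerate}
\item[(i)] rigidity holds;
\item[(ii)] $T[v]$ is indecomposable.
\end{enumerate}
If $m<\infty$, they are also equivalent to:
\begin{enumerate}
\item[(iii)] $\{v^\wedge=0\}\cup\{v^\vee=1\}$ does not essentially disconnect $G$.
\end{enumerate}
\end{theorem}

The proofs do not use Theorem \ref{t:A}. They work on lines, and return to perimeters through a Gaussian Crofton formula. The decomposition of $T[v]$ is a Gaussian counterpart of the one in \cite{ACMM}.

\begin{remark}
For Steiner's inequality without vertical parts, rigidity is equivalent to the indecomposability of the symmetral \cite{CCDM2}. The examples in \cite[Section 1.6]{CCDM} show that, for Ehrhard's inequality, the indecomposability of $F[v]$ and of its complement is neither necessary nor sufficient, and the authors doubt that a criterion of this type exists. Condition (ii) is such a criterion. They also suggest, as a possible characterization, that $(\{v^\wedge=0\}\cup\{v^\vee=1\})\times\R$ should not essentially disconnect $F[v]$. Taken literally, this is not necessary for rigidity. If $m=k=1$, $v=1/2$ on $(-\infty,0)$ and $v=1$ on $(0,\infty)$, then rigidity holds, while the line $\{z=1\}$ disconnects $F[v]$.
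\end{remark}

\subsection{A quantitative form of rigidity}\label{s:quant}
For $A\subset G$ we define the cost of cutting $G$ along the boundary of $A$ as
\[
\Cut(A)=V(w1_A)+V(w1_{G\setminus A})-V(w)\in[0,\infty].
\]
If $m<\infty$, we shall see in Lemma \ref{l:equiv} that
\begin{equation}\label{cutformula}
\Cut(A)=\frac{2}{(2\pi)^{m/2}}\int_{\pae A}\min\{v^\wedge,1-v^\vee\}\,e^{-|z|^2/2}\,d\Ha^{m-1}(z).
\end{equation}
In any dimension, rigidity turns out to mean that every non-trivial cut has positive cost. This suggests introducing the measure $\nu=I(v)\g$ and the Cheeger constant
\[
h(v)=\inf\Big\{\frac{\Cut(A)}{\min\{\nu(A),\nu(G\setminus A)\}}:\ A\subset G,\ 0<\nu(A)<\nu(G)\Big\}.
\]
For $v\in W^{1,1}(\g)$ and a $v$-distributed set $E$, we set
\begin{gather*}
J_p(v)=\int_G\Big(\frac{|\nabla v|}{I(v)}\Big)^p d\nu=\int_G|\nabla f|^p\,d\nu,\\
\delta(E)=P(E)-P(F[v]),\qquad \dist(E)=\inf_{\om\in\Sp}\g(E\Delta F[v,\om]).
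\end{gather*}

\begin{theorem}\label{t:stab}
There is an absolute constant $C$ with the following property. Let $1\le m,k\le\infty$ and $1<p\le3$, and let $v\in W^{1,1}(\g)$ satisfy $h(v)>0$ and $J_p(v)<\infty$. Then, for every $v$-distributed set $E$,
\begin{equation}\label{stab}
\dist(E)\le C\Big(1+\frac1{h(v)}\Big)\big(1+J_p(v)\big)^{\frac2{p+1}}\ \delta(E)^{\frac{p-1}{p+1}}.
\end{equation}
\end{theorem}

The condition $h(v)>0$ holds, for instance, if $v$ is bounded away from $0$ and $1$, or if $m<\infty$ and $w$ is log-concave; see Remark \ref{r:cheeger}. For $p=3$ the exponent is $1/2$. In view of the quantitative Gaussian isoperimetric inequality \cite{CFMP,BBJ} one might expect this exponent for every $v$, but that is false.

\begin{theorem}\label{t:sharp}
Let $1\le m\le\infty$ and $2\le k\le\infty$.
\begin{enumerate}
\item[(a)] If $v\equiv1/2$ and $\alpha>1/2$, no inequality $\dist(E)\le C\delta(E)^\alpha$ holds.
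\item[(b)] If $1\le p<3$ and $\alpha>\frac{p-1}{p+1}$, there is $v\in W^{1,1}(\g)$ with $h(v)>0$ and $J_p(v)<\infty$ for which no inequality $\dist(E)\le C\delta(E)^\alpha$ holds.
\item[(c)] For every modulus of continuity $\Omega$ there is a Lipschitz function $v$ with $J_3(v)<\infty$ for which rigidity holds, but no inequality $\dist(E)\le C\,\Omega(\delta(E))$ does.
\end{enumerate}
\end{theorem}

Hence, for $k\ge2$, the best exponent under the assumptions $h(v)>0$ and $J_p(v)<\infty$ is $\min\{\frac12,\frac{p-1}{p+1}\}$, for every $p>1$. We make no claim about the best exponent when $k=1$.

The proof of Theorem \ref{t:stab} applies the estimate of Barchiesi, Brancolini and Julin \cite{BBJ} to each section. The main task is to compare the directions of different sections. For this we borrow from \cite{CK,MN} the idea of composing the Ornstein--Uhlenbeck regularization of a set with $\Psi$, which turns half-spaces into affine functions.

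\section{Notions from Geometric Measure Theory in Gauss space}\label{s:prelim}

The letters $C$ and $c$ denote positive absolute constants unless a dependence is shown. The projection of $Z\times Y$ onto $Z$ is denoted by $\pi$. We write $\jb t=1+|t|$, and recall that
\begin{equation}\label{mills}
\Phi(|t|)\le C\,\vphi(t)/\jb t,\qquad\text{so that}\qquad w\le C\,I(v)/\jb f\quad\text{on }G.
\end{equation}
The function $I$ is concave, $I(s)=I(1-s)$, and $I(s)/s\to\infty$ as $s\to0^+$.

\subsection{Functions of bounded variation}
We refer to \cite{FH,AMMP} for the following facts, and to \cite{AFP} for the finite-dimensional theory. Let $u$ be a bounded function on $\R^d$. The functional $V$ is lower semicontinuous along uniformly bounded sequences converging in $L^1(\g)$, and the coarea formula $V(u)=\int_\R P(\{u>t\})\,dt$ holds. If $V(u)<\infty$, we write $u\in BV$. There is then an $\ell^2$-valued measure $Du$, of total variation $V(u)$, with
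\[
\int u\,(\partial_j\psi-x_j\psi)\,d\g=-\int\psi\,dD_ju
\]
for all test functions $\psi$. We write $u\in W^{1,1}(\g)$ if $Du=\nabla u\,\g$ is absolutely continuous.

A \emph{direction} is a vector $e\ne0$ with finitely many non-zero entries. The lines $\ell=\{x+te/|e|:t\in\R\}$ parallel to $e$ are indexed by $x\in e^\perp$, and $d\ell$ stands for the Gaussian measure on $e^\perp$. Let $u_\ell(t)=u(x+te/|e|)$, let $u_\ell'$ be its distributional derivative, and set
\[
V_e(u)=|e|\int\!\!\int_\R\vphi\,d|u_\ell'|\,d\ell,
\]
where the inner integral is $+\infty$ if $u_\ell\notin BV_{loc}(\R)$. The slicing theorem says that $V_e(u)<\infty$ if and only if the derivative $D_eu$ is a finite measure, and that in this case
\begin{equation}\label{slicing}
D_eu=|e|\int\vphi\,u_\ell'\,d\ell,\qquad |D_eu|=|e|\int\vphi\,|u_\ell'|\,d\ell.
\end{equation}
If $u\in BV$, then $D_eu=e\cdot Du$.

We shall need three further facts. The first is the Crofton formula
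\begin{equation}\label{crofton}
V(u)=\sqrt{\pi/2}\ \lim_n\int_{\R^n}V_e(u)\,d\g_n(e),
\end{equation}
where, here and below, $n\to\infty$ if $d=\infty$, and $n=d$ otherwise. Indeed, $V_e(u)$ is subadditive in $e$, so the integral is finite exactly when $D_1u,\dots,D_nu$ are finite measures. By the polar decomposition, it then equals $\sqrt{2/\pi}$ times the total variation of $(D_1u,\dots,D_nu)$, and these total variations increase to $V(u)$.

Second, let $E\subset Z\times Y$ be $v$-distributed with $P(E)<\infty$, and write $D1_E=(D_Z1_E,D_Y1_E)$. Then $v\in BV$, a.e.\ section has finite perimeter, and
\begin{equation}\label{sections}
Dv=\pi_\#D_Z1_E,\qquad D_Y1_E=\g(dz)\otimes D1_{E_z},\qquad|D_Y1_E|=\g(dz)\otimes|D1_{E_z}|.
\end{equation}
The first identity follows by testing with functions of $z$. The others follow from Fubini's theorem and \eqref{slicing}, applied to the coordinate directions of $Y$.

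Third, if $V(u_1)+V(u_2)=V(u_1+u_2)<\infty$, then the densities of $Du_1$ and $Du_2$ give equality in the triangle inequality almost everywhere. Hence, for every orthogonal projection $\Pi$,
\begin{equation}\label{additive}
|\Pi Du_1|+|\Pi Du_2|=|\Pi D(u_1+u_2)|.
\end{equation}

\subsection{Half-spaces}
Let $A\subset Y$ have measure $\Phi(t)$, $t\in\R$. Its barycenter $b(A)=\int_Ay\,d\g$ is square summable by Bessel's inequality, and $b(A)=D1_A(Y)$ if $P(A)<\infty$. Set $\om_A=b(A)/|b(A)|$, or $\om_A=e_1$ if $b(A)=0$. Since $A$ and $H(\om_A,t)$ have the same measure,
\begin{equation}\label{bary}
\vphi(t)-|b(A)|=\int_{A\Delta H(\om_A,t)}|y\cdot\om_A-t|\,d\g\ge0.
\end{equation}
The Main Theorem of \cite{BBJ} states that, for $k<\infty$,
\begin{equation}\label{bbj}
\vphi(t)-|b(A)|\le C\jb t^2\big(P(A)-\vphi(t)\big).
\end{equation}
This extends to $k=\infty$, because a set of finite perimeter is an $L^1$ limit of cylindrical sets with converging perimeters (see \cite{AMMP} or \cite[Section 2]{GN}). As in \cite{BBJ}, it follows that
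\begin{equation}\label{asym}
\g\big(A\Delta H(\om_A,t)\big)^2\le C\jb t^2\vphi(t)\big(P(A)-\vphi(t)\big).
\end{equation}
To see this, let $a=\g(A\Delta H(\om_A,t))\le2\Phi(|t|)$ and $\tau=ca/\vphi(t)$. If $c$ is small, then $\tau\le1/\jb t$ by \eqref{mills}, and the strip $\{|y\cdot\om_A-t|<\tau\}$ has measure at most $a/2$. So the integral in \eqref{bary} is at least $\tau a/2$. In particular, $P(A)\ge I(\g(A))$, with equality only for half-spaces.

It is known that nested half-spaces are parallel (see for instance \cite[Section 3]{GN}). Part (b) of the next lemma is a quantitative version of this fact.

\begin{lemma}\label{l:half}
Let $\om,\om'\in\Sp$.
\begin{enumerate}
\item[(a)] For $t\in\R$ we have $\g(H(\om,t)\Delta H(\om',t))\le C\vphi(t)|\om-\om'|$.
\item[(b)] If $\e>0$, $|t|,|t'|\le M$, $H=H(\om,t)$ and $H'=H(\om',t')$, then
\[
|\om-\om'|\le\e\,|\g(H)-\g(H')|+C(M,\e)\Big(\g(H\Delta H')-|\g(H)-\g(H')|\Big).
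\]
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements involve two linear forms only, so we may assume $k=2$. When $\om$ rotates at unit speed, the boundary of $H(\om,t)$ sweeps Gaussian measure at the rate $\vphi(t)\int|s|\,d\g_1(s)$. This gives (a).

For (b), set $\tau=|\om-\om'|/2$ and $\lambda=\sqrt{1-\tau^2}$, and choose coordinates in which $\om=(\lambda,\tau)$ and $\om'=(\lambda,-\tau)$. We may assume $2\tau>\e|\Phi(t)-\Phi(t')|$, so that $|t-t'|\le2L\tau$ with $L=1/(\e\vphi(M))$. With $\bar t=(t+t')/2$, we then have
\[
H\setminus H'\supset\big\{|\lambda y_1-\bar t|<\tau(y_2-L)\big\}.
\]
If $\tau\le1/2$, this set contains $\{|\lambda y_1-\bar t|<\tau,\ y_2>L+1\}$. If $\tau>1/2$, it contains $\{|y_1|<1,\ y_2>L+2M+2\}$. In both cases $\g(H\setminus H')\ge c(M,\e)\tau$, and by symmetry the same holds for $H'\setminus H$. The last bracket in (b) is twice the smaller of these two measures.
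\end{proof}

\subsection{Ehrhard's inequality}
For $v\in BV$ with values in $[0,1]$, let $\lambda_v$ be the total variation of the vector measure $(Dv,I(v)\g)$. The next proposition is essentially known; compare \cite[Section 4]{CFMP} and \cite[Section 3]{GN}.

\begin{proposition}\label{p:ehrhard}
If $E$ is $v$-distributed and $P(E)<\infty$, then $\pi_\#|D1_E|\ge\lambda_v$. If $v\in BV$, then $P(F[v,\om])=\lambda_v(Z)$ for every constant $\om$. If $E\in\M(v)$, then $E=F[v,\om]$ for some map $\om:G\to\Sp$, and
\begin{equation}\label{eqdir}
V_e(1_E)=V_e(v)\qquad\text{for every direction $e$ in $Z$.}
\end{equation}
\end{proposition}

\begin{proof}
By the triangle inequality, \eqref{sections} and the isoperimetric inequality,
\begin{equation}\label{chain}
\pi_\#|D1_E|\ge\big|\big(\pi_\#|D_Z1_E|,\,P(E_z)\g\big)\big|\ge\big|\big(|Dv|,\,I(v)\g\big)\big|=\lambda_v.
\end{equation}

Next we show that $P(F[v,\om])\le\lambda_v(Z)$. By lower semicontinuity we may assume that $\om$ has finitely many non-zero entries, and we may discard the cases $v\equiv0$ and $v\equiv1$. Let $S_n$ be the conditional expectation on the first $\min\{n,m\}$ coordinates, followed by the Ornstein--Uhlenbeck semigroup at time $1/n$. It maps finite measures to functions, preserving positivity and mass. The function $v_n=S_nv$ is smooth, takes values in $(0,1)$, and satisfies $\partial_jv_n=e^{-1/n}S_nD_jv$ for $j\le\min\{n,m\}$. The area formula gives
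\[
P(F[v_n,\om])=\int\sqrt{|\nabla v_n|^2+I(v_n)^2}\,d\g\le\lambda_v(Z)+\|I(v_n)-S_nI(v)\|_{L^1(\g)}.
\]
The last term tends to zero and $F[v_n,\om]\to F[v,\om]$ in $L^1(\g)$, so the bound follows.

If $E\in\M(v)$, then equality holds in \eqref{chain}. Hence $P(E_z)=I(v(z))$ for a.e.\ $z$, and \eqref{asym} gives $E=F[v,\om]$ with $\om(z)=\om_{E_z}$. Moreover $\pi_\#|D_Z1_E|=|Dv|$. Write $Dv=\theta|Dv|$ with $|\theta|=1$. Then $\int(\theta\circ\pi)\cdot dD_Z1_E$ equals the total mass of $|D_Z1_E|$, so $D_Z1_E=(\theta\circ\pi)|D_Z1_E|$. This implies \eqref{eqdir}.
\end{proof}

Applying the isoperimetric inequality to $F[v]$, we recover Bobkov's inequality \cite{Bob}:
\begin{equation}\label{bobkov}
I\Big(\int v\,d\g\Big)\le\lambda_v(Z).
\end{equation}

\section{Equality cases in Ehrhard's inequality}\label{s:equality}

In this section $P(F[v])<\infty$, that is, $v\in BV$. We write $T=T[v]$ and $T_A=T\cap(A\times\R)$. By \eqref{crofton} we have $V(w)\le V(v)$, so $P(T)<\infty$ by Proposition \ref{p:ehrhard}.

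\subsection{Admissible maps}
If $\ell$ is a line in $Z$ with $v_\ell\in BV_{loc}(\R)$, let $O_\ell$ be the set of points at which both one-sided essential limits of $v_\ell$ lie in $(0,1)$. This set is open, and it agrees with $\{0<v_\ell<1\}$ up to a null set. The function $f_\ell$ is essentially bounded on its compact subsets.

We call a map $\om$ defined on $G$ \emph{admissible} if, for every direction $e$ in $Z$ and a.e.\ line $\ell$ parallel to $e$, the restriction $\om_\ell$ is a.e.\ constant on each connected component of $O_\ell$. Let $\A$ be the family of sets $A\subset G$ such that $1_A$ is admissible. It is a $\s$-algebra on $G$ containing the null sets, and every admissible $\om:G\to\Sp$ is $\A$-measurable.

\begin{lemma}\label{l:nec}
If $E=F[v,\om]\in\M(v)$, then $\om$ is admissible.
\end{lemma}

\begin{proof}
Fix a direction $e$ in $Z$. For a.e.\ line $\ell$ parallel to $e$, the measure
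\[
\mu_\ell=\int_Y\big|(1_E(\cdot,y))_\ell'\big|\,d\g(y)
\]
satisfies $\mu_\ell\ge|v_\ell'|$, and so $\mu_\ell=|v_\ell'|$ by \eqref{eqdir}. Let $E_t$ be the section of $E$ over the point of $\ell$ with parameter $t$. By Fubini's theorem there is a set $D\subset\R$ of full measure, containing no atom of $\mu_\ell$, such that $v_\ell$ agrees on $D$ with its one-sided limits and
\[
\g(E_t\Delta E_{t'})\le\mu_\ell([t,t'])=|v_\ell'|([t,t'])\qquad\text{for all $t<t'$ in $D$.}
\]
Let $t<t'$ be points of $D$ in the same component of $O_\ell$, and let $M$ bound $|f_\ell|$ on $D\cap[t,t']$. Take points $t=t_0<\dots<t_N=t'$ of $D$ and put $\Sigma=\sum_i|v_\ell(t_i)-v_\ell(t_{i-1})|$. Adding up the inequalities given by Lemma \ref{l:half}(b), we get
\[
|\om_\ell(t)-\om_\ell(t')|\le\e\,\Sigma+C(M,\e)\big(|v_\ell'|([t,t'])-\Sigma\big).
\]
The supremum of $\Sigma$ over such partitions is $|v_\ell'|([t,t'])$. Therefore $|\om_\ell(t)-\om_\ell(t')|\le\e|v_\ell'|([t,t'])$ for every $\e>0$.
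\end{proof}

\begin{lemma}\label{l:suff}
Let $A_1,\dots,A_N\in\A$ form a partition of $G$. Then $\sum_iP(T_{A_i})=P(T)$. If $\om:G\to\Sp$ takes a constant value $\om_i$ on each $A_i$, then $F[v,\om]\in\M(v)$.
\end{lemma}

\begin{proof}
We begin with the second assertion. Read indices modulo $N$, and let $F_j=F[v,\om_j]$. Let $E_j=F[v,\om^j]$, where $\om^j=\om_{i+j}$ on $A_i$, so that $E_N=F[v,\om]$. Fix a direction $(e,e')$ in $Z\times Y$. We claim that a.e.\ line parallel to it has the following property: for each of its points $t_0$ there is an index $i$ such that
\begin{equation}\label{shift}
1_{E_j}=1_{F_{i+j}}\quad\text{a.e.\ near $t_0$ on the line, for all $j$.}
\end{equation}

If $e=0$, the line lies in a single fiber and the claim is obvious. If $e\ne0$, then a.e.\ line projects onto a line $\ell\subset Z$ such that $v_\ell\in BV_{loc}(\R)$ and each $1_{A_i}$ is a.e.\ constant on the components of $O_\ell$. Moreover, the functions $y\cdot\om_j$ are finite and affine along a.e.\ line. Consider one side of $t_0$.
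\begin{itemize}
\item If the limit of $v$ from that side lies in $(0,1)$, then a one-sided neighborhood of $t_0$ projects into $O_\ell$. So \eqref{shift} holds on that side for some $i$.
\item If the limit is $0$ or $1$, then $f$ tends to $+\infty$ or to $-\infty$. All the functions $1_{E_j}$ and $1_{F_j}$ then coincide near $t_0$ on that side, and \eqref{shift} holds there for every $i$.
\end{itemize}
If the first case occurs on both sides, then $t_0$ projects into $O_\ell$, and the same $i$ works on both sides. This proves the claim.

By \eqref{shift}, $\sum_jV_{(e,e')}(1_{E_j})=\sum_jV_{(e,e')}(1_{F_j})$. Hence \eqref{crofton} gives
\[
\sum_{j=1}^NP(E_j)=\sum_{j=1}^NP(F_j)=N\,P(F[v]).
\]
Each $E_j$ is $v$-distributed, so $P(E_j)\ge P(F[v])$. Thus equality holds for every $j$.

The first assertion is proved in the same way, using lines in $Z\times\R$. Now $1_T$ vanishes near $t_0$ on any side where $v$ tends to $0$ or $1$. So, near each point of a.e.\ line, one of the functions $1_{T_{A_i}}$ equals $1_T$ and the others vanish. We conclude by \eqref{crofton}.
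\end{proof}

\begin{lemma}\label{l:equiv}
For $A\subset G$ the following are equivalent:
\[
{\rm(a)}\ A\in\A;\qquad{\rm(b)}\ P(T_A)+P(T_{G\setminus A})=P(T);\qquad{\rm(c)}\ \Cut(A)=0.
\]
Every $T'\subset T$ with $P(T')+P(T\setminus T')=P(T)$ has the form $T_A$ with $A\in\A$. If $m<\infty$, then \eqref{cutformula} holds for every $A\subset G$.
\end{lemma}

\begin{proof}
Let $U_s=\{w>s\}$. By the coarea formula,
\begin{equation}\label{cutcoarea}
\Cut(A)=\int_0^{1/2}\Big(P(U_s\cap A)+P(U_s\setminus A)-P(U_s)\Big)\,ds,
\end{equation}
and the integrand is non-negative.

Lemma \ref{l:suff} shows that (a) implies (b). Assume (b). The horizontal section of $T$ at height $t>0$ is $U_{\Phi(t)}$. Apply \eqref{additive} with the projection onto $Z$, and then \eqref{sections} with the two factors exchanged. It follows that the integrand in \eqref{cutcoarea} vanishes a.e., which is (c).

Assume (c), and fix a direction $e$. By \eqref{additive} and \eqref{slicing} there is a sequence $s\to0^+$ along which, for a.e.\ line $\ell$ parallel to $e$,
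\[
|(1_{U_s\cap A})_\ell'|\le|(1_{U_s})_\ell'|.
\]
An open interval compactly contained in $O_\ell$ lies in $U_s$, up to a null set, when $s$ is small. So $(1_A)_\ell$ is a.e.\ constant on it, and (a) follows.

If $P(T')+P(T\setminus T')=P(T)$, apply \eqref{additive} in the vertical direction. For a.e.\ $z$, we find that $1_{T'_z}$ is a.e.\ constant on the half-line $T_z$. Hence $T'=T_A$ for some $A\subset G$, and $A$ satisfies (b).

Finally, let $m<\infty$. If $P(U)<\infty$, then
\begin{equation}\label{split}
P(U\cap A)+P(U\setminus A)=P(U)+\frac2{(2\pi)^{m/2}}\int_{U^{(1)}\cap\pae A}e^{-|z|^2/2}\,d\Ha^{m-1}.
\end{equation}
Indeed, the essential boundaries of $U\cap A$ and $U\setminus A$ are contained in $\pae U\cup U^{(1)}$, and inside $U^{(1)}$ both coincide with $\pae A$. So if either side of \eqref{split} is finite, both sets have locally finite perimeter; for the right-hand side this is Federer's criterion \cite[4.5.11]{Fed}. Then \eqref{split} is the formula for the perimeter of a disjoint union \cite[Theorems 16.2 and 16.3]{Mag}. Insert it in \eqref{cutcoarea}. Since $\{w^\wedge>s\}\subset U_s^{(1)}\subset\{w^\wedge\ge s\}$ and $w^\wedge=\min\{v^\wedge,1-v^\vee\}$, we obtain \eqref{cutformula}.
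\end{proof}

\subsection{Proof of Theorem \ref{t:class} and Theorem \ref{t:rigid}}

\begin{proof}[Proof of Theorem \ref{t:class}]
\emph{Step one}: We construct the partition. The measure $A\mapsto\g(T_A)=\int_Aw\,d\g$ on $\A$ has the same null sets as $\g$. Suppose that it has a non-atomic part of mass $a>0$. For each $N$, divide this part into $N$ sets of $\A$ of equal mass. Lemma \ref{l:suff} and the isoperimetric inequality give $P(T)\ge N\,I(a/N)$, which is impossible for large $N$. Hence $G$ is, up to a null set, the union of at most countably many atoms $G_i$ of $\A$. They do not depend on $k$.

\medskip
\noindent\emph{Step two}: We identify $\M(v)$. If $E\in\M(v)$, then $E=F[v,\om]$ with $\om$ admissible, by Proposition \ref{p:ehrhard} and Lemma \ref{l:nec}. Since $\om$ is $\A$-measurable and $\Sp$ is separable, $\om$ is a.e.\ constant on each atom. Conversely, let $\om$ be constant on each $G_i$. Define $\om^{(N)}=\om$ on $\bigcup_{i\le N}G_i$ and $\om^{(N)}=e_1$ elsewhere. Then $F[v,\om^{(N)}]\in\M(v)$ by Lemma \ref{l:suff}, and these sets converge to $F[v,\om]$. By lower semicontinuity and \eqref{ehrhard}, $F[v,\om]\in\M(v)$.

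\medskip
\noindent\emph{Step three}: Lemma \ref{l:suff} gives $\sum_iP(T_{G_i})\le P(T)$, and the reverse inequality follows from subadditivity and lower semicontinuity. Suppose that $\{T',T''\}$ is a partition of $T_{G_i}$ with $P(T')+P(T'')=P(T_{G_i})$. Then
\[
P(T)\le P(T')+P(T\setminus T')\le P(T')+P(T'')+P(T_{G\setminus G_i})=P(T).
\]
By Lemma \ref{l:equiv}, $T'=T_A$ with $A\in\A$ and $A\subset G_i$. As $G_i$ is an atom, $T'$ or $T''$ is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
By Theorem \ref{t:class}, rigidity holds if and only if there is at most one atom, that is, if and only if every $A\in\A$ is null or has null complement in $G$. By Lemma \ref{l:equiv}, this is equivalent to (ii).

Let $m<\infty$ and $K=\{v^\wedge=0\}\cup\{v^\vee=1\}$. By \eqref{cutformula}, $A\in\A$ if and only if $\Ha^{m-1}(\pae A\setminus K)=0$. Every point outside $K$ belongs to $G^{(1)}$, and $\pae A$ and $\pae(G\setminus A)$ coincide in $G^{(1)}$. So $A\in\A$ if and only if \eqref{essdisc} holds, and (i) is equivalent to (iii).
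\end{proof}

\section{Stability of Ehrhard's inequality}\label{s:stability}

\subsection{Two lemmas}
Let $0<\rho<1$ and $\s=\sqrt{1-\rho^2}$. The Ornstein--Uhlenbeck operator on $Y$ is $Q_\rho g(y)=\int g(\rho y+\s y')\,d\g(y')$. For a finite measure $\lambda$, we let $Q_\rho\lambda$ be the image of $\lambda\otimes\g$ under $(y,y')\mapsto\rho y+\s y'$. Then $Q_\rho(g\g)=(Q_\rho g)\g$. The next lemma combines Bobkov's inequality with two pointwise inequalities of Bakry and Ledoux \cite{BL}, which we derive in the form needed here.

\begin{lemma}\label{l:OU}
Let $A\subset Y$ have finite perimeter, and let $u=Q_\rho1_A$. The measure $Q_\rho|D1_A|-\s^{-1}I(u)\g$ is non-negative, and its mass is at most $P(A)-I(\g(A))$.
\end{lemma}

\begin{proof}
The set $\hat A=\{(y,y'):\rho y+\s y'\in A\}$ is $u$-distributed. In the orthogonal coordinates $x=\rho y+\s y'$, $x'=\s y-\rho y'$, it is the cylinder $A\times Y$, and $y=\rho x+\s x'$. Hence $D_y1_{\hat A}$ and $D_{y'}1_{\hat A}$ equal $\rho$ and $\s$ times the measure $D1_A(dx)\otimes\g(dx')$. Projecting onto the variable $y$ and using \eqref{sections}, we find
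\[
\s\,Q_\rho|D1_A|=P(\hat A_y)\,\g\ge I(u)\,\g,\qquad Du=\frac\rho\s\,b(\hat A_y)\,\g.
\]
The first relation is the asserted positivity. The second, together with \eqref{bary}, gives $|\nabla u|\le\rho I(u)/\s$, and so $\lambda_u\le\s^{-1}I(u)\g$. By \eqref{bobkov}, $\s^{-1}\int I(u)\,d\g\ge I(\g(A))$.
\end{proof}

Now let $v\in W^{1,1}(\g)$ with $\g(G)>0$. On a.e.\ line $\ell$ with a given direction we use the locally absolutely continuous representative of $v_\ell$, so that $O_\ell=\{w_\ell>0\}$. For a bounded function $g$ on $G$ we set
\[
V_e^w(g)=|e|\int\!\!\int_{O_\ell}w_\ell\,\vphi\,d|g_\ell'|\,d\ell,
\]
the inner integral being $+\infty$ if $g_\ell\notin BV_{loc}(O_\ell)$.

\begin{lemma}\label{l:poincare}
For every bounded function $g$ on $G$,
\[
\frac{h(v)}{\nu(G)}\int_G\int_G|g(z)-g(z')|\,d\nu(z)\,d\nu(z')\le C\liminf_n\int_{\R^n}V_e^w(g)\,d\g_n(e).
\]
\end{lemma}

\begin{proof}
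For $A\subset G$ we have
\[
V_e(w1_A)+V_e(w1_{G\setminus A})\le V_e(w)+2V^w_e(1_A).
\]
Indeed, if $w$ is replaced on the left by $(w-\e)^+$, whose restriction to $\ell$ is supported in $O_\ell$, this is the product rule on lines; we then let $\e\to0$. By \eqref{crofton},
\[
h(v)\,\frac{\nu(A)\,\nu(G\setminus A)}{\nu(G)}\le\Cut(A)\le\sqrt{2\pi}\,\liminf_n\int_{\R^n}V_e^w(1_A)\,d\g_n(e).
\]
Take $A=\{g>t\}$ and integrate in $t$, using Fatou's lemma and the coarea formula on lines.
\end{proof}

\begin{remark}\label{r:cheeger}
If $\e\le v\le1-\e$, then $\Cut(A)\ge2\e P(A)\ge2\e I(\g(A))$ by \eqref{cutcoarea}, and the concavity of $I$ gives $h(v)\ge4\e$. Suppose instead that $m<\infty$ and that $w$ is log-concave, with $a=\int w\,d\g>0$. The probability measure $\kappa=w\g/a$ satisfies the Gaussian isoperimetric inequality \cite{BL}, so $\Cut(A)\ge2aI(\kappa(A))$ by \eqref{cutformula}. If $\kappa(A)\le1/2$, Jensen's inequality gives $\nu(A)\le I(a\kappa(A))\le I(\kappa(A))$. Hence $h(v)\ge2a$.
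\end{remark}

\subsection{Proof of Theorem \ref{t:stab}}

\begin{proof}
\emph{Overview}: We may assume that $\g(G)>0$ and $\delta=\delta(E)\le1$. For $z\in G$ set
\begin{gather*}
q=\frac{\nabla v}{I(v)},\qquad\Lambda=\sqrt{1+|q|^2},\qquad\om(z)=\om_{E_z},\\
a(z)=\g\big(E_z\Delta H(\om(z),f(z))\big),\qquad\eta(z)=P(E_z)-I(v(z)),
\end{gather*}
and let $q=0$ outside $G$. Since $\nabla v=0$ a.e.\ outside $G$, we have $\lambda_v=\Lambda\nu$. We must show that $\om$ is almost constant, but we have no bound on its derivative. We therefore build a function $L(z,y)$ which is close to a truncation of $y\cdot\om(z)$, and whose derivative in $z$ is controlled by the deficit.

\medskip
\noindent\emph{Step one}: We localize the deficit. Let $\mu=\pi_\#|D1_E|$. By Proposition \ref{p:ehrhard}, $\mu-\Lambda\nu$ is a non-negative measure of mass $\delta$. Choose a set $G'\subset G$, of full measure in $G$, on which it is absolutely continuous. Define $\xi\ge0$ by writing it as $\xi\Lambda^{-1}\nu$ on $G'$, and let $B=\{z\in G':\xi(z)\le1\}$. (These sets are fixed pointwise from now on.) Then
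\begin{equation}\label{xi}
\int_G\frac\xi\Lambda\,d\nu\le\delta,\qquad\mu\le2\Lambda\nu\ \text{ on }B,\qquad\mu(Z\setminus B)\le\delta+\int_{\{\xi>1\}}\Lambda\,d\nu.
\end{equation}
Write $D1_E=(n_Z,n_Y)|D1_E|$. On $G\times Y$, let $r$ be the distance between the unit vectors $(n_Z,|n_Y|)$ and $(q,1)/\Lambda$. By \eqref{sections}, on $G'$ we have
\begin{equation}\label{excess}
\frac12\,\pi_\#\big(r^2|D1_E|\big)=\mu-\frac{q\cdot\nabla v+P(E_z)}\Lambda\,\g=\frac{\xi I(v)-\eta}\Lambda\,\g.
\end{equation}
The left-hand side is non-negative. Together with \eqref{asym} and the bound $a\le2w\le CI(v)$, this gives, a.e.\ on $G$,
\begin{equation}\label{etaa}
0\le\eta\le\xi\,I(v),\qquad a\le C\jb f\,I(v)\min\{1,\sqrt\xi\}.
\end{equation}
Consider now the vector measure
\[
R=1_{B\times Y}\big(D_Z1_E-q\,|D_Y1_E|\big).
\]
We have $\big|n_Z-q|n_Y|\big|=\big|(n_Z-q/\Lambda)-q(|n_Y|-1/\Lambda)\big|\le\Lambda r$. The Cauchy--Schwarz inequality on the fibers of $\pi$, with \eqref{xi} and \eqref{excess}, yields
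\begin{equation}\label{Rbound}
\pi_\#|R|\le1_B\,\Lambda\,(2\xi/\Lambda)^{1/2}(2\Lambda)^{1/2}\,\nu=2\cdot1_B\,\Lambda\sqrt\xi\,\nu.
\end{equation}

\medskip
\noindent\emph{Step two}: We define $L$. Fix $\chi\in C^1(\R)$ with $0\le\chi'\le1$, $\chi(t)=t$ on $[-1,1]$, and $\chi'=0$ outside $[-2,2]$. Fix a $C^1$ partition of unity $\{\zeta_j\}_{j\ge1}$ on $\R$ with
\[
\spt\zeta_j\subset\{2^{j-2}\le\jb t\le2^j\},\qquad|\zeta_j'|\le C2^{-j}.
\]
Let $\rho_j=2^{-j}$, $\s_j=(1-\rho_j^2)^{1/2}$, and let $Q_j$ denote $Q_{\rho_j}$ acting in the variable $y$. The function
\[
\Gamma_j(t,s)=\chi\Big(\frac{t-\s_j\Psi(s)}{\rho_j}\Big)
\]
is of class $C^1$ on $\R\times[0,1]$. Since $\Psi'=-1/I$, we have $\partial_s\Gamma_j=\s_j\chi'/(\rho_jI(s))$. If $t\in\spt\zeta_j$ and $\chi'\ne0$, then $|\Psi(s)|\le(|t|+2\rho_j)/\s_j$ and $\rho_j|t|\le1$. Hence $\Psi(s)^2\le t^2+C$, that is, $I(s)\ge c\vphi(t)$. Therefore
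\begin{equation}\label{Gamma}
\partial_t\Gamma_j=\frac{I(s)}{\s_j}\,\partial_s\Gamma_j,\qquad0\le\partial_s\Gamma_j\le\frac{C\jb t}{\vphi(t)}\le\frac C{\Phi(|t|)}\qquad\text{on }\spt\zeta_j\times[0,1].
\end{equation}
Let $u_j=Q_j1_E$, and define on $G\times Y$
\[
L_j=\Gamma_j(f,u_j),\qquad L=\sum_j\zeta_j(f)L_j,\qquad L_*(z,y)=\chi(y\cdot\om(z)).
\]
For $H=H(\om,t)$ we have $Q_j1_H(y)=\Phi((t-\rho_jy\cdot\om)/\s_j)$, and so $\Gamma_j(t,Q_j1_H)=\chi(y\cdot\om)$. As $Q_j$ is a contraction in $L^1(\g)$, \eqref{Gamma} gives
\begin{equation}\label{close}
\int_Y|L_j-L_*|\,d\g(y)\le\frac{C\jb f\,a}{I(v)}\le\frac{Ca}w\qquad\text{whenever }f(z)\in\spt\zeta_j.
\end{equation}

\medskip
\noindent\emph{Step three}: We prove that, for every finite $n\le m$,
\begin{equation}\label{gradL}
\int_{\R^n}\int_YV^w_e(L(\cdot,y))\,d\g(y)\,d\g_n(e)\le C\,\mathcal E,\qquad\text{where }\ \mathcal E=\delta+\int_G\Lambda\min\{1,\sqrt\xi\}\,d\nu.
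\end{equation}
Fix a direction $e$ in $Z$. Then $D_eu_j=Q_jD_e1_E$. Consider the measures
\[
R_j=D_eu_j-\s_j^{-1}(q\cdot e)\,I(u_j)\,\g
\]
on $Z\times Y$. By Jensen's inequality $\int_YI(u_j)\,d\g\le I(v)$, so
\[
\pi_\#|R_j|\le\pi_\#|D_e1_E|+2|D_ev|\le3\,\pi_\#|D_e1_E|.
\]
On $B\times Y$ we can do better, because there, by \eqref{sections},
\[
R_j=Q_j(e\cdot R)+(q\cdot e)\,\g(dz)\otimes\big(Q_j|D1_{E_z}|-\s_j^{-1}I(u_j(z,\cdot))\g\big).
\]
Lemma \ref{l:OU} bounds the mass of the last bracket by $\eta(z)$. Thus, for all $j$,
\begin{equation}\label{theta}
\pi_\#|R_j|\le\theta_e:=\pi_\#|e\cdot R|+1_B\,|q\cdot e|\,\eta\,\g+3\cdot1_{Z\setminus B}\,\pi_\#|D_e1_E|.
\end{equation}

Assume for a moment that $|e|=1$, and restrict to a.e.\ line $\ell\times\{y\}$ parallel to $e$. On $O_\ell$, the function $f$ is locally absolutely continuous with $f'=-q\cdot e$, and $u_j$ has locally bounded variation. By the chain rule \cite[Theorem 3.96]{AFP} and the identity in \eqref{Gamma}, away from the jumps of $u_j$ we have
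\[
L_j'=\partial_s\Gamma_j(f,u_j)\,\big(u_j'-\s_j^{-1}(q\cdot e)I(u_j)\,dt\big).
\]
At a jump of $u_j$ we use the mean value theorem in the variable $s$. In both cases, the bound in \eqref{Gamma} gives
\[
w\,\zeta_j(f)\,|L_j'|\le C\,\zeta_j(f)\,\big|u_j'-\s_j^{-1}(q\cdot e)I(u_j)\,dt\big|\qquad\text{on }O_\ell.
\]
The sum defining $L$ is locally finite on $O_\ell$, and $\sum_j\zeta_j'=0$. Hence
\[
L'=\sum_j\zeta_j(f)\,L_j'-(q\cdot e)\sum_j\zeta_j'(f)\,(L_j-L_*)\,dt.
\]
We multiply by $w\vphi$ and integrate over all lines, using \eqref{slicing}. In the factors $\zeta_j(f)$ we use a Borel representative of $v$ that is continuous on a.e.\ line parallel to $e$. Since $\theta_e$ does not depend on $j$ and $\sum_j\zeta_j=1$, the first sum contributes at most $C\theta_e(Z)$. The second sum is estimated by \eqref{close} and $\sum_j|\zeta_j'(t)|\le C/\jb t$. We obtain
\[
\int_YV^w_e(L(\cdot,y))\,d\g(y)\le C\,\theta_e(Z)+C\int_G\frac{|q\cdot e|\,a}{\jb f}\,d\g,
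\]
and by homogeneity this holds for any length of $e$. Now integrate in $e$, noting that $\int|e\cdot x|\,d\g_n(e)\le|x|$ for every $x\in\ell^2$. The left-hand side of \eqref{gradL} is thus at most
\[
C\Big(|R|(Z\times Y)+\int_B\Lambda\eta\,d\g+\mu(Z\setminus B)+\int_G\frac{\Lambda a}{\jb f}\,d\g\Big).
\]
Each term is at most $C\mathcal E$, by \eqref{Rbound}, \eqref{etaa} and \eqref{xi}.

\medskip
\noindent\emph{Step four}: We estimate $\dist(E)$. For $\om,\om'\in\Sp$,
\begin{equation}\label{chi}
|\om-\om'|\le C\int_Y|\chi(y\cdot\om)-\chi(y\cdot\om')|\,d\g(y).
\end{equation}
Indeed, in the coordinates used in Lemma \ref{l:half}, the integrand equals $|\om-\om'||y_2|$ on the square $\{|y_1|,|y_2|\le1/2\}$. Apply Lemma \ref{l:poincare} to $L(\cdot,y)$ and integrate in $y$. By Fatou's lemma, \eqref{gradL}, \eqref{close} and \eqref{chi},
\[
\frac1{\nu(G)}\int_G\int_G|\om(z)-\om(z')|\,d\nu(z)\,d\nu(z')\le\frac{C\mathcal E}{h(v)}+C\int_G\jb f\,a\,d\g.
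\]
So there is $\om_0=\om(z')$ such that $\int_G|\om-\om_0|\,d\nu$ obeys the same bound. By Lemma \ref{l:half}(a) and \eqref{etaa},
\begin{equation}\label{almost}
\dist(E)\le\int_Ga\,d\g+C\int_G|\om-\om_0|\,d\nu\le\frac{C\mathcal E}{h(v)}+C\int_G\jb f^2\min\{1,\sqrt\xi\}\,d\nu.
\end{equation}

\medskip
\noindent\emph{Step five}: Let $\alpha=\frac{p-1}{p+1}\le\frac12$, so that $\frac{1+\alpha}{1-\alpha}=p$ and $\min\{1,\sqrt\xi\}\le\xi^\alpha$. By H\"older's inequality and \eqref{xi},
\[
\int_G\Lambda\,\xi^\alpha\,d\nu\le\delta^\alpha\Big(\int_G\Lambda^p\,d\nu\Big)^{1-\alpha},\qquad
\int_G\jb f^2\xi^\alpha\,d\nu\le\delta^\alpha\Big(\int_G\jb f^4\Lambda^{p/2}\,d\nu\Big)^{1-\alpha}.
\]
We have $\jb f^4\Lambda^{p/2}\le\jb f^8+\Lambda^p$. Also $\int_G\jb f^8d\nu\le C$, because $\jb t^8\vphi(t)$ is bounded, and $\int_G\Lambda^pd\nu\le C(1+J_p(v))$. Since $\delta\le\delta^\alpha$ and $1-\alpha=2/(p+1)$, \eqref{stab} follows from \eqref{almost}.
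\end{proof}

\subsection{Proof of Theorem \ref{t:sharp}}

\begin{proof}
Our examples depend only on $y_1$, $y_2$ and on the first coordinate of $Z$, which we call $z$. Let $f$ and $\vartheta$ be locally absolutely continuous on $\R$ and $C^1$ outside a finite set. Let $v=\Phi(f)$ and $E=F[v,\om]$ with $\om=(\cos\vartheta,\sin\vartheta)$. Parametrizing $\partial E$ by $(z,s)\mapsto(z,f\om+s\om^\perp)$, we find
\begin{equation}\label{rotating}
\delta(E)=\int\!\!\int\vphi(f)\Big(\sqrt{1+(f'-s\vartheta')^2}-\sqrt{1+(f')^2}\Big)\,d\g_1(s)\,d\g_1(z).
\end{equation}
Suppose that $|f|\le1$, $\vartheta=0$ on $(-\infty,0]$ and $\vartheta=\vartheta_0\in(0,1]$ on $[1,\infty)$. Every element of $\Sp$ lies at distance at least $c\vartheta_0$ from one of the two corresponding values of $\om$. So Lemma \ref{l:half}(b), with $t=t'$, gives
\begin{equation}\label{lower}
\dist(E)\ge c\,\vartheta_0.
\end{equation}

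\noindent\emph{Proof of} (a). Take $f=0$ and $\vartheta=\vartheta_0\min\{z^+,1\}$. Then $\delta(E)\le\vartheta_0^2$ by \eqref{rotating}. Compare with \eqref{lower} and let $\vartheta_0\to0$.

\medskip
\noindent\emph{Proof of} (b). Choose $\beta\in(\frac{p-1}p,1)$ so close to $\frac{p-1}p$ that $\frac\beta{2-\beta}<\alpha$, and let $f=\min\{z^+,1\}^\beta$. Then $J_p(v)<\infty$, and $h(v)>0$ by Remark \ref{r:cheeger}. For small $\e>0$ set
\[
\kappa=\big(32\log(1/\e)\big)^{-1/2},\qquad\vartheta=\kappa\min\{z^+,\e\}^\beta.
\]
Thus $\vartheta'=\kappa f'$ and $f'\ge1$ on $(0,\e)$, while $\vartheta'=0$ elsewhere. For $t\ge1$, the quantity $\sqrt{1+t^2(1-\kappa s)^2}-t(1-\kappa s)$ is at most $1/t$ if $|\kappa s|\le1/2$, and it is always at most $3t(1+|s|)$. Integrating in $s$,
\[
\int\sqrt{1+t^2(1-\kappa s)^2}\,d\g_1(s)-t\le\frac1t+Ct\,e^{-1/(16\kappa^2)}=\frac1t+Ct\,\e^2.
\]
By \eqref{rotating}, $\delta(E)\le\int_0^\e(1/f'+C\e^2f')\,dz\le C(\beta)\,\e^{2-\beta}$. By \eqref{lower}, $\dist(E)\ge c\kappa\e^\beta$. Since $\beta<\alpha(2-\beta)$, the ratio $\dist(E)/\delta(E)^\alpha$ is unbounded as $\e\to0$.

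\medskip
\noindent\emph{Proof of} (c). Let $g:\R\to(0,1]$ be $1$-Lipschitz, and set $v=(\sin^4(\pi z)+g^4)/4$. Then $0<v\le1/2$, $|v'|\le Cv^{3/4}$ and $I(v)\ge cv$, so $J_3(v)<\infty$. On every line $O_\ell=\R$. Hence each $A\in\A$ has zero perimeter, and rigidity holds.

For $j=1,2,\dots$ let $E_j=F[v,\om]$, with $\om=e_1$ on $\{z<j\}$ and $\om=-e_1$ on $\{z>j\}$. The only additional boundary lies in $\{z=j\}$, and
\[
\delta(E_j)=2v(j)\vphi(j)\le g(j)^4.
\]
We have $v\ge1/16$ on the two intervals $\{1/4\le|z-j|\le3/4\}$. Arguing as for \eqref{lower}, we get $\dist(E_j)\ge c_j>0$, with $c_j$ independent of $g$. It remains to choose the values $g(j)$ so small that $\Omega(g(j)^4)\le c_j/j$, and to interpolate linearly.
\end{proof}

\end{document}
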